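\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
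\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Def}{Def}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Local products for universal Higgs moduli]{The universal moduli stack of semistable $G$-Higgs bundles is locally a product exactly in very good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cao proved that the universal moduli space of $\SL_r(\C)$-Higgs bundles is normal and is locally the product of Teichm\"uller space with a quotient of a quadratic cone. We extend this theorem to every semisimple group in every very good characteristic, for the moduli stack and in the \'etale topology. The cone is an explicit normal complete intersection determined by the genus and the stabilizer. The same description holds for the moduli space whenever it exists. The hypothesis on the characteristic is optimal: for every simple group and every other prime, the stack fails to be locally a product at some semistable point over each nonordinary curve.
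\end{abstract}

\maketitle

\section{Introduction}

On a complex curve, the singularities of the moduli space of Higgs bundles are quotients of quadratic cones. This goes back to Goldman--Millson~\cite{GM} and Simpson~\cite[Section~10]{Sim}, and Fan~\cite{Fan} built the moduli space from such charts. Ono~\cite{Ono} showed that the Kuranishi space of a K\"ahler manifold together with a harmonic bundle splits as a product. For $\SL_r(\C)$, Cao proved that the universal moduli space is normal and is locally the product of Teichm\"uller space with one quadratic model~\cite[Theorem~B]{Cao}, and went on to study its strata~\cite{Cao2}. These results rest on harmonic metrics.

There are also algebraic results. Davison~\cite{Dav} obtains \'etale quiver models for Higgs vector bundles on a fixed curve in characteristic zero. De Cataldo, Fernandez Herrero and Ib\'a\~nez N\'u\~nez~\cite{dCFI} prove local triviality in families for smooth stacks, at points with linearly reductive stabilizer. Neither applies to Higgs bundles in characteristic $p$, where the stack is singular and the stabilizers are usually not linearly reductive.

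In this paper we determine, for every simple group, the characteristics in which the local product theorem holds. They are exactly the very good ones. In particular, the answer does not depend on the genus, and it includes primes far below the Coxeter number, such as $p=7$ for $E_8$ and $p=3$ for all orthogonal and symplectic groups.

\subsection{The stack and its local models}

We fix an algebraically closed field $k$ of characteristic $p\geq0$ and a connected semisimple group $G$ over $k$, with Lie algebra $\fg$. A prime $p$ is \emph{bad} if $p=2$ and $G$ has a factor not of type $A$, if $p=3$ and $G$ has an exceptional factor, or if $p=5$ and $G$ has a factor $E_8$. It is \emph{very good} if it is not bad and $p\nmid r$ for each factor of type $A_{r-1}$. Zero is very good.

Let $S$ be a $k$-scheme of finite type, possibly nonreduced. Let $C\to S$ be a smooth projective family of connected curves of genus $g\geq2$, with relative canonical bundle $K$. A $G$-Higgs bundle is a $G$-bundle $E$ with a section $\varphi$ of $\ad E\otimes K$. We denote their stack by $\fM\to S$. Points are $k$-points unless stated otherwise.

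A point is \emph{semistable} if $\deg E_P(\chi)\leq0$ for every reduction $E_P$ of the pair $(E,\varphi)$ to a parabolic subgroup and every dominant character $\chi$ of $P$. Here the roots of the unipotent radical are positive. A semistable point is \emph{polystable} if its closure contains no other semistable point. For $\SL_r$ these are the usual notions.

For a subgroup $H\subset G$ with Lie algebra $\fh$, we set
\begin{equation*}
\begin{gathered}
N_H=\fg^{\oplus(g-1)}\oplus\fh,\\
Q_H=\{(v,v^*)\in N_H\oplus N_H^*:\langle v^*,\xi v\rangle=0\text{ for all }\xi\in\fh\},
\end{gathered}
\end{equation*}
with the scheme structure given by these equations.

\begin{defn}
The morphism $\fM\to S$ is \emph{locally trivial} at $x$ if there are an algebraic stack $\mathfrak F$ over $k$ and representable \'etale $S$-morphisms $\fM\leftarrow\mathfrak U\to S\times\mathfrak F$ such that $x$ lies in the image of $\mathfrak U$.
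\end{defn}

\begin{alphthm}\label{thm:A}
Suppose that $p$ is very good. Let $x$ be a polystable point over $s\in S$, and let $H=\Aut(x)$. Then $H$ is smooth, $H^\circ$ is reductive, and evaluation at a point of $C_s$ embeds $H$ in $G$. There are an affine $H$-scheme $U$ with a fixed point $u$ and representable \'etale $S$-morphisms
\begin{equation}\label{eq:chart}
(\fM,x)\longleftarrow([U/H],u)\longrightarrow\bigl(S\times[Q_H/H],(s,0)\bigr)
\end{equation}
that induce isomorphisms of stabilizers at $u$. The cone $Q_H$ is a normal complete intersection. Moreover, $\fM\to S$ is locally trivial at every semistable point.
\end{alphthm}

The charts descend to adequate moduli spaces in the sense of~\cite{Alp}, which include GIT quotients.

\begin{alphthm}\label{thm:B}
Suppose that $p$ is very good and that the semistable points form an open substack of finite type with an adequate moduli space $M$. Then $U$ can be chosen so that~\eqref{eq:chart} is the base change of \'etale morphisms
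\begin{equation*}
M\longleftarrow U\git H\longrightarrow S\times(Q_H\git H).
\end{equation*}
Hence $M\to S$ is flat with normal fibers, its formation commutes with every base change, and $M$ is normal if $S$ is.
\end{alphthm}

The space $M$ is known to exist in characteristic zero~\cite{Sim}, for $\SL_r$ in every characteristic (from the case of $\GL_r$ in~\cite{Lan}), and for all $G$ under a low height hypothesis~\cite{FZ}. We do not construct it in other cases, and Theorem~\ref{thm:A} does not need it. For $k=\C$, $G=\SL_r$, and $S$ a moduli space of curves with level structure, analytification of Theorem~\ref{thm:B} recovers the normality and the local models of~\cite[Theorem~B]{Cao}, through the algebraic comparison proved there.

\subsection{The remaining characteristics}

\begin{alphthm}\label{thm:C}
Suppose that $G$ is simple, of any isogeny type, and that $p$ is not very good. Let $S$ be smooth and connected, with ordinary generic curve. If $C_s$ is not ordinary, then $\fM\to S$ fails to be locally trivial at some semistable point over $s$.
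\end{alphthm}

In each genus the generic curve is ordinary and nonordinary smooth curves exist~\cite{FvdG,AP}. Thus, for $G$ simple and $g\geq2$, \emph{the stack of $G$-Higgs bundles is locally trivial over the moduli stack of curves at all semistable points if and only if $p$ is very good.}

\subsection*{Outline of the proof}
Section~\ref{sec:pairs} proves that $\fg$ is a tilting module for every connected dual pair in $G$. This replaces linear reductivity. Section~\ref{sec:stabilizers} shows that the stabilizer of a polystable point belongs to a dual pair. Section~\ref{sec:local} constructs a symplectic slice and makes its moment map quadratic and independent of the curve. Exactness of the symplectic form replaces the harmonic metric at this step. Section~\ref{sec:cone} identifies the cone and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:failure} proves Theorem~\ref{thm:C} by detecting nonordinary curves in the local structure of the stack.

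\section{Centralizers and dual pairs}\label{sec:pairs}

In Sections~\ref{sec:pairs}--\ref{sec:cone}, $p$ is very good for $G$.

\subsection{Logarithms and complete reducibility}

We define a $G$-module $\sV$ with one summand for each simple factor of $G$. The summand is $\End V$ for a classical factor with natural module $V$, and the adjoint module for an exceptional factor.

\begin{lem}\label{lem:retraction}
The module $\fg$ has a nondegenerate invariant symmetric form and is a direct summand of $\sV$. The map $\fg\to\End\sV$ has a $G$-equivariant retraction $\ell$.
\end{lem}

\begin{proof}
We may assume that $G$ is simple. In exceptional type the Killing form is nondegenerate~\cite[I.4--I.5]{SS}, and $\ell$ is the orthogonal projection. In classical type the trace form of $V$ is nondegenerate on $\fg$, which gives the first two assertions. Put $n=\dim V$. The partial trace $\End(V\otimes V^*)\to\End V$ sends the action of $\xi\in\fg$ to $n\xi$, which gives $\ell$ if $p\nmid n$. If $p\mid n$, then $G$ is orthogonal or symplectic and $p$ is odd. The Killing form is $n\mp2$ times the trace form, so it is nondegenerate, and we use the summand $\End\fg$ of $\End\sV$.
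\end{proof}

As in~\cite{BR}, we define $\log\colon G\to\fg$ by $\log a=\ell(a_{\sV}-1)$. It is equivariant for conjugation, sends $1$ to $0$, and has the identity as its differential there.

\begin{lem}\label{lem:smooth}
Let $H$ be the centralizer in $G$ of a collection of subgroups of $G$ and elements of $\fg$, or the automorphism group of a Higgs bundle. Then $H$ is smooth, its unipotent elements lie in $H^\circ$, and $|H/H^\circ|$ is invertible in $k$.
\end{lem}

\begin{proof}
We regard $\xi\in\fg$ as the point $1+\epsilon\xi$ of $G(k[\epsilon])$. The logarithm is an equivariant isomorphism between the completions of $G$ at $1$ and of $\fg$ at $0$. It therefore identifies the completion of a centralizer with that of a linear subspace. Likewise, for a local Artin algebra $A$, it identifies the $A$-points of $\Aut(E,\varphi)$ reducing to $1$ with the sections of $\ad E\otimes\fm_A$ commuting with $\varphi$. Thus $H$ is smooth.

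Let $\sigma$ be a Springer isomorphism, that is, an equivariant isomorphism from the unipotent variety to the nilpotent cone~\cite{SS,BR}. If $h\in H$ is unipotent, then $a\mapsto\sigma^{-1}(a\sigma(h))$, $a\in\bA^1$, joins $1$ to $h$ in $H$. For automorphisms this formula is applied fiberwise. So every component of $H$ contains a semisimple element, and the image of such an element in $H/H^\circ$ has order invertible in $k$.
\end{proof}

A subgroup $X$ of a connected reductive group $M$ is \emph{$M$-completely reducible}, or $M$-cr, if each parabolic subgroup containing $X$ has a Levi subgroup containing $X$. We use the following facts from~\cite{Ser} and~\cite[Section~3]{BMR}, with centralizers taken reduced. If $X$ is $M$-cr, then $X^\circ$ is reductive, and the normal subgroups of $X$, the centralizer $Z_M(X)$, and $X\cdot Z_M(X)^\circ$ are $M$-cr. A subgroup of a Levi subgroup $L$ is $M$-cr exactly when it is $L$-cr. For $\SL(V)$, and for $\Sp(V)$ and $\SO(V)$ with $p\neq2$, the condition means that $V$ is semisimple.

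\begin{defn}
A \emph{dual pair} in $G$ is a pair $(H,\Gamma)$ of $G$-cr subgroups, each the centralizer of the other. A \emph{connected dual pair} in $M$ is a pair $(X,Y)$ of $M$-cr subgroups with $X=Z_M(Y)^\circ$ and $Y=Z_M(X)^\circ$.
\end{defn}

\subsection{The tilting property}

A module for a connected reductive group is \emph{tilting} if it and its dual have good filtrations. We recall the following facts~\cite[II.4, II.5.6, II.E]{Jan}. Tilting modules are closed under tensor products, direct summands, and restriction to Levi subgroups. The indecomposable ones are classified by their highest weights, so for a product of groups they are external tensor products. A module whose composition factors are simple Weyl modules is tilting. The Weyl module of highest weight $\lambda$ is simple if
\begin{equation}\label{eq:alcove}
\langle\lambda+\rho,\alpha^\vee\rangle\leq p\qquad\text{for all roots }\alpha.
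\end{equation}
We also use a theorem of Fargues--Scholze~\cite[Section~VIII.5]{FS}: if $\sigma$ is an automorphism of $M$ of prime order different from $p$, then restriction to $(M^\sigma)^\circ$ preserves good filtrations, and hence tilting modules.

The next proof descends through maximal subgroups, in the spirit of Rubenthaler's classification of complex dual pairs~\cite{Rub}.

\begin{prop}\label{prop:tilting}
For every connected dual pair $(X,Y)$ in $G$, the $X\times Y$-module $\sV$ is tilting.
\end{prop}

\begin{proof}
We may assume $p>0$. In a connected reductive group, each member of a connected dual pair is the product of the connected center with subgroups of the simple factors, and these subgroups form connected dual pairs. Here and in the induction below, we may therefore pass to simple, simply connected groups.

\emph{Step 1: classical groups.} Let $V$ be the natural module, with $p$ odd outside type $A$. It is semisimple for $Y$. So $X$ acts on the multiplicity spaces through groups containing their special linear groups, or through their symplectic or special orthogonal groups. The composition factors of $V$ for $X$ are thus natural modules, their duals, or characters, and these are simple Weyl modules. The same holds for $Y$. Hence $V$ and $\End V$ are tilting for $X\times Y$.

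\emph{Step 2: the inductive statement.} Now let $G$ be exceptional, so that $p\geq5$. Consider connected reductive groups $M$ whose simple factors are in the list
\begin{equation*}
\begin{array}{ll}
p=5:&A_{\leq7},\ B_{\leq5},\ C_{\leq4},\ D_{\leq6},\ G_2,\ F_4,\ E_6;\\
p\geq7:&A_{\leq8},\ B_{\leq7},\ C_{\leq4},\ D_{\leq8},\ G_2,\ F_4,\ E_6,\ E_7,\ E_8.
\end{array}
\end{equation*}
We prove by induction on $\dim M$ that every tilting $M$-module $T$ of dimension at most $248$ is tilting for every connected dual pair $(X,Y)$ in $M$. We include one more case, namely $M=E_7$, $p=5$, and $T$ the adjoint module. The adjoint module of $G$ is a simple Weyl module, so this proves the proposition.

We may assume that $M$ is simple, $T$ is indecomposable, and $X,Y\neq1$. If $XY$ lies in a proper parabolic subgroup, then it lies in a proper Levi subgroup, and induction applies. Suppose that it does not. Then $XY$ is semisimple. Every connected subgroup $M'\supset XY$ is reductive, and $XY$ lies in no proper parabolic subgroup of $M'$. Thus $(X,Y)$ is a connected dual pair in $M'$. It suffices to find a proper such $M'$, with factors in the list, on which $T$ is tilting. All subgroups $M'$ used below have their factors in the list.

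\emph{Step 3: $M$ classical.} For $i<p$, the module $\bigwedge^iV$ is a summand of $V^{\otimes i}$. By the bounds on the rank, these modules, their duals, and the spin or half-spin modules realize all fundamental weights as highest weights. Every indecomposable tilting module is a summand of a tensor product of them. By Step~1, only a spin or half-spin module $T$ of $M=\Spin(V)$ remains.

If $V$ is reducible for $XY$, then it is an orthogonal sum $V'\oplus V''$ of nonzero submodules. We take $M'=\Spin(V')\Spin(V'')$, on which $T$ is a sum of products of spin modules.

Otherwise $V=V_1\otimes V_2$, and $X,Y$ act as the full symplectic, or the full special orthogonal, groups of $V_1,V_2$. Here $\dim V\leq16$, and $\dim V\leq12$ if $p=5$. The standard coordinates of the weights of $X$ on $T$ have absolute value at most $\frac12\dim V_2$. If $\dim V_2=2$, the nonzero dominant weights are fundamental weights of $\Sp_{2n}$ with $n\leq4$. Their Weyl modules are simple for $p\geq5$~\cite{Lub}. In the other cases, the left side of~\eqref{eq:alcove} is at most $5$ for $X=\Sp_2$ and at most $\dim V_2+1\leq p$ for $X=\SO_3,\SO_4$. It is at most $7$ for $X=\Sp_4,\SO_5$, and these two occur only for $p\geq7$. The same holds for $Y$. Thus all composition factors of $T$ are simple Weyl modules.

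\emph{Step 4: $M$ exceptional.} If $XY$ is fixed pointwise by an automorphism $\sigma$ of prime order different from $p$, we take $M'=(M^\sigma)^\circ$. Suppose that there is no such $\sigma$, and let $M'$ be a maximal connected subgroup containing $XY$. By Liebeck--Seitz~\cite[Theorem~1 and Corollary~2]{LS}, $M'$ has maximal rank, or is $F_4$ or $C_4$ in $E_6$, or is simple of rank at most two, or appears in the table below.

Subgroups of the first two kinds are fixed by automorphisms of order $2$, $3$, or, in $E_8$ only, $5$. In the third case, $XY$ is a subgroup $A_1A_1$ of $B_2$ or $G_2$, so it centralizes a noncentral element whose order is a power of two. These cases are therefore excluded.

For the eight remaining subgroups, the bound on $\dim T$ forces $T$ to be trivial, a minimal module, or the adjoint module. The table expresses the restricted characters as sums of Weyl characters~\cite[Tables~10.1 and~10.2]{LS}. We write $[n]$ for the Weyl module of $A_1$ of highest weight $n$ and denote other Weyl modules by their dimensions.
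\begin{equation*}
{\footnotesize
\begin{array}{llll}
M&M'&\text{minimal module}&\text{adjoint module}\\ \hline
F_4&A_1G_2&[2]7+[4]1&[4]7+[2]1+[0]14\\
E_6&A_2G_2&3{\cdot}7+6^*{\cdot}1&8{\cdot}7+8{\cdot}1+1{\cdot}14\\
E_7&G_2C_3&7{\cdot}6+1{\cdot}14'&7{\cdot}14+14{\cdot}1+1{\cdot}21\\
E_7&A_1F_4&[1]26+[3]1&[2]26+[2]1+[0]52\\
E_7&A_1G_2&[1]14+[3]7&[4]7+[2]27+[2]1+[0]14\\
E_7&A_1A_1&[3][6]+[1][4]+[5][2]&[2][8]+[4][6]+[6][4]+[2][4]\\
&&&\quad+[4][2]+[2][0]+[0][2]\\
E_8&G_2F_4&&7{\cdot}26+14{\cdot}1+1{\cdot}52\\
E_8&A_1A_2&&[6]8+[2]27+[4]10+[4]10^*+[2]1+[0]8
\end{array}}
\end{equation*}
Recall that $E_8$ and the minimal module of $E_7$ occur only for $p\geq7$. The Weyl modules in the table are then simple~\cite{Lub}, with three exceptions, all in the adjoint module of $E_7$. For $A_1G_2$ and $p=7$, the module $27$ has composition factors of dimensions $26$ and $1$. For $A_1A_1$ and $p=5$ or $7$, the modules $[n]$ with $n\geq p$ have composition factors of highest weights $n$ and $2p-2-n$.

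In these cases, the linkage principle splits $T$ into simple Weyl modules and self-dual blocks $A\otimes B$. Here $A$ is a simple Weyl module for one factor of $M'$, and $B$ is a module for the other factor $M_2$. It has composition factors $L',L,L$, where $L$ is a simple Weyl module and the Weyl module with head $L'$ has factors $L',L$. If the highest weight vector of $B$ generates this Weyl module, then $B$ has a Weyl filtration and, being self-dual, is tilting. Otherwise $L'$ is a submodule, and self-duality gives $B=L'\oplus L^2$.

We exclude the second possibility. By maximality, each factor of $M'$ is the connected centralizer of the other. For $M_2=G_2$, we would get $\dim T^{M_2}=6$, whereas the centralizer is smooth of dimension $3$. For $M_2=A_1$, the logarithm of $E_7$ maps $M_2$ into its Lie algebra, and maps the positive root subgroup isomorphically onto the line through a root vector $e$. By equivariance, every element of $T$ commuting with $e$ is fixed by that root subgroup. Its weights are therefore nonnegative. But Steinberg's tensor product theorem gives a vector of weight $n-2p<0$ in $L'$ that is killed by $e$. So $T$ is tilting for $M'$ in all cases.
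\end{proof}

We call a map $d$ of $H$-modules \emph{split} if $dd'd=d$ for some $H$-map $d'$. Equivalently, its kernel and image are direct summands. The tensor product of $\id_A$ with a map of vector spaces is split. Direct sums and direct summands of split maps are split.

\begin{cor}\label{cor:external}
Let $(H,\Gamma)$ be a dual pair in $G$. As $H\times\Gamma$-modules, $\sV$ and $\fg$ are direct summands of a finite sum $\bigoplus_jA_j\otimes B_j$ of external tensor products.
\end{cor}

\begin{proof}
The groups $X=Z_G(\Gamma^\circ)^\circ$ and $Y=Z_G(X)^\circ$ form a connected dual pair, and they contain $H^\circ$ and $\Gamma^\circ$ respectively. By Proposition~\ref{prop:tilting}, $\sV$ is a sum of external tensor products for $H^\circ\times\Gamma^\circ$. So is the module induced from it to $H\times\Gamma$. This induced module contains $\sV$ as a summand, because the index is invertible by Lemma~\ref{lem:smooth}.
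\end{proof}

\section{Polystability and stabilizers}\label{sec:stabilizers}

We use Luna's fundamental lemma in the following form~\cite[Theorem~3.14]{AHR}.

\begin{lem}\label{lem:luna}
Let $f\colon\mathfrak X\to\mathfrak Y$ be a morphism of stacks of finite type over $k$ with affine diagonals and adequate moduli spaces $X$ and $Y$. Suppose that $f$ is representable and \'etale near a closed point $x$, that $f(x)$ is closed, and that $f$ induces an isomorphism of stabilizers at $x$. Then, over a neighborhood of the image of $x$ in $X$, the map $X\to Y$ is \'etale and $\mathfrak X=\mathfrak Y\times_YX$.
\end{lem}

In this section the curve is fixed. In small characteristic, the adjoint bundle of a semistable Higgs bundle need not be semistable. We work instead with instability flags, following the method of Ramanan--Ramanathan~\cite{RR}.

We recall the structure of nilpotent orbits in good characteristic~\cite[Section~5]{Jan2},~\cite{Pre}. There are finitely many orbits. Each nilpotent $e\neq0$ has an associated cocharacter $\lambda$, with grading $\fg=\bigoplus\fg_i$, parabolic subgroup $P$, and Levi subgroup $L$. One has $e\in\fg_2$ and $Z_G(e)\subset P$, and the orbit $O=L\cdot e$ is open in $\fg_2$ with reductive stabilizer. The cocharacter $\lambda$ is optimal for $e$. By the Kirwan--Ness criterion, some $L$-semi-invariant polynomial on $\fg_2$ is nonzero on $O$ and has as its weight a positive multiple of the character dual to $\lambda$. This weight lies in the interior of the dominant cone of $P$.

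\begin{lem}\label{lem:nilpotent}
Let $x=(E,\varphi)$ be semistable, and let $e\neq0$ be a nilpotent section of $\ad E$ commuting with $\varphi$. Then $e$ vanishes nowhere. There is a family $(x_a,e_a)$, $a\in\bA^1$, of semistable Higgs bundles with infinitesimal automorphisms such that $(x_a,e_a)\simeq(x,a^{-2}e)$ for $a\neq0$, and $[e_0,f_0]$ is not nilpotent for some $f_0\in\Lie\Aut(x_0)$.
\end{lem}

\begin{proof}
Over a dense open subset of the curve, $e$ takes values in one orbit. Since centralizers are smooth, this orbit maps equivariantly to $G/P$. We obtain a reduction $E_P$, which extends over the curve. The field $\varphi$ takes values in $\Lie P$, and $e$ takes values in $\fg_{\geq2}$. Let $E_L$ be the induced $L$-bundle, and let $\varphi_0$ and $e_0$ be the components of $\varphi$ and $e$ in $\fl=\fg_0$ and $\fg_2$.

Evaluating the semi-invariant above on $e_0$ gives a nonzero section of $E_P(\chi)$, with $\chi$ interior to the dominant cone. The degree is nonpositive on this cone, so it vanishes on every character of $P$.

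Conjugation by $\lambda(a)$ gives the family $(x_a,e_a)$, with $x_0$ induced from $(E_L,\varphi_0)$. We check that $x_0$ is semistable. A reduction of $(E_L,\varphi_0)$ to a parabolic subgroup $P_1\subset L$ lifts to a reduction of $x$ to $P_1R_u(P)$. A dominant character of $P_1$ becomes dominant for this group after adding a character of $P$. It therefore has nonpositive degree. Now a reduction of $x_0$ to a maximal parabolic subgroup $P'$ is a line subbundle of a bundle associated with a highest weight module. Its limit under the automorphisms $\lambda(a)$ is the saturation of its first nonzero weight component, so the degree does not decrease in the limit. The limit takes values in a component of $(G/P')^\lambda$, which is a flag variety of $L$. Its degree is nonpositive by the preceding case.

The orbit $O$ is affine, so its complement in $\fg_2$ is a nonempty hypersurface. A reduced equation $\Delta$ for it is a semi-invariant of some weight $\psi$. The nonzero section $\Delta(e_0)$ of the degree-zero bundle $E_L(\psi)$ vanishes nowhere. Thus $e_0$ takes all its values in $O$, and $e$ vanishes nowhere.

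Define an equivariant map $f\colon O\to\fg_2^*=\fg_{-2}$ by $f=d\Delta/\Delta$. It is nonzero because $\Delta$ is reduced. For $v\in O$ and $\xi\in\fl$, we have
\begin{equation*}
([v,f(v)],\xi)=(f(v),[\xi,v])=d\psi(\xi).
\end{equation*}
Smoothness of the stabilizer gives $[\fl,v]=\fg_2$, so $d\psi\neq0$. Hence $[v,f(v)]$ is a nonzero $L$-invariant element, and in particular is semisimple. The section $f_0=f(e_0)$ commutes with $\varphi_0$ by equivariance, and it has the required property.
\end{proof}

\begin{cor}\label{cor:specialize}
Every semistable point has a polystable point in its closure. If $x$ is polystable, then $\Aut(x)^\circ$ is reductive.
\end{cor}

\begin{proof}
Invariant polynomials are constant on a section of $\ad E$, so a section vanishing somewhere is nilpotent. By Lemma~\ref{lem:nilpotent}, $\dim\Aut(x)\leq\dim G$ for semistable $x$. This dimension increases under proper specialization, which proves the first assertion.

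Let $x$ be polystable, and let $\fn$ be the Lie algebra of the unipotent radical of $H=\Aut(x)$. It is an $H$-stable ideal consisting of nilpotent sections. Suppose that $0\neq e\in\fn$. In the family of Lemma~\ref{lem:nilpotent}, polystability gives $x_0\simeq x$. Since $\bA^1$ is reduced, the family factors through the residual gerbe $BH$. Thus $\fn$ defines a subbundle of the bundle of its infinitesimal automorphisms. This subbundle contains $e_a$ for $a\neq0$, and so contains $e_0$. Then $[e_0,f_0]$ is nilpotent, a contradiction.
\end{proof}

\begin{prop}\label{prop:stabilizer}
If $x$ is polystable, then it reduces to a subgroup $\Gamma\subset G$ such that $\Aut(x)=Z_G(\Gamma)$ and $(\Aut(x),\Gamma)$ is a dual pair.
\end{prop}

\begin{proof}
Put $H=\Aut(x)$, and let $H_c\subset G$ be its image under evaluation at a point $c$. Choose a cocharacter $\lambda$ whose parabolic subgroup is minimal among those containing $H_c$. The projection $H_0$ of $H_c$ to the Levi subgroup of $\lambda$ is $G$-cr. Set $\Gamma=Z_G(H_0)$ and $H'=Z_G(\Gamma)$. Then $(H',\Gamma)$ is a dual pair and $H_0\subset H'$.

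Choose $h_1,\ldots,h_n\in H$ whose values at $c$ have the same linear span as $H_c$ in a faithful representation. Let $t=(t_i)\in G^n$ be the tuple of their projections to $H_0$. It has stabilizer $\Gamma$ under conjugation, and its orbit is closed by~\cite[Theorem~5.8]{BMRT}.

We construct a slice at $t$, as in~\cite{BR}. By Corollary~\ref{cor:external}, the $\Gamma$-map
\begin{equation*}
\fg\longrightarrow\fg^n,\qquad\xi\longmapsto(\xi-\Ad(t_i)\xi)_i,
\end{equation*}
is split. Let $\pi$ be a $\Gamma$-equivariant projection onto its image. The equation $\pi\bigl((\log(a_it_i^{-1}))_i\bigr)=0$ defines a $\Gamma$-stable closed subscheme $Z\subset G^n$. At $t$ it is smooth, with tangent space complementary to that of the orbit. Hence $G\times^\Gamma Z\to G^n$ is \'etale along that orbit. By Lemma~\ref{lem:luna}, the fiber of $G^n\to G^n\git G$ through $t$ embeds equivariantly in $G\times^\Gamma Z$. It therefore maps equivariantly to $G/\Gamma$.

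The section $(h_i)$ of $E\times^GG^n$ takes values in this fiber, since its image in $G^n\git G$ is constant. We obtain a section of $E/\Gamma$. The field $\varphi$ annihilates $(h_i)$ and therefore annihilates this section. So $x$ reduces to $\Gamma$, and $H'\subset H$.

Consider the endomorphism $H\to H_0\subset H'\subset H$. An element of its kernel is unipotent at $c$, hence at every point, and so is a unipotent element of $H$. By Lemma~\ref{lem:smooth}, these elements form a normal unipotent subgroup of $H^\circ$. This subgroup is trivial by Corollary~\ref{cor:specialize}. An endomorphism of an algebraic group that is injective on points is surjective. Since $H$ and $H'$ are smooth, $H=H'$.
\end{proof}

\section{Relative deformation theory and local quotients}\label{sec:local}

We fix a polystable point $x=(E,\varphi)$ over $s$, with dual pair $(H,\Gamma)$. We freely replace $S$ by an affine \'etale neighborhood of $s$. Differential forms are taken relative to $S$.

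Twisting Corollary~\ref{cor:external} by the $\Gamma$-reduction of $x$ gives the following property.
\begin{itemize}
\item[($*$)] The $H$-equivariant Higgs vector bundles $E(\sV)$ and $\ad E$ are direct summands of $\bigoplus_jA_j\otimes\mathcal B_j$, where $H$ acts trivially on the Higgs vector bundles $\mathcal B_j$.
\end{itemize}
Consequently, a natural transformation between $k$-linear functors to vector spaces gives a split map of $H$-modules when evaluated on these bundles. The same holds for bilinear functors.

If a group acts preserving a one-form $\theta$, the \emph{moment map} of $\theta$ is defined by $\langle\mu,\xi\rangle=\theta(\xi)$, where $\xi$ also denotes the induced vector field.

\subsection{Framed bundles and symplectic slices}

\begin{lem}\label{lem:framed}
There are a smooth algebraic space $X$ over $S$ with an action of $\cG=G^N$, and an invariant one-form $\theta$ with $d\theta$ nondegenerate, such that $[\mu^{-1}(0)/\cG]$ is an open neighborhood of $x$ in $\fM$. Let $z$ be a point over $x$, and put $\bT=T_zX_s$. Then:
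\begin{enumerate}
\item An $H$-stable affine neighborhood of $z$ has an $H$-equivariant map $e$ to $\bT$ with $e(z)=0$ and $de_z=\id$.
\item The orbit map $\Lie\cG\to\bT$ is a split map of $H$-modules with kernel $\fh$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a union of $N$ disjoint sections of $C\to S$. Fix a quasi-compact open substack of the stack of $G$-bundles containing $E$, and let $R$ classify its objects with a trivialization along $D$. It is smooth over $S$.

For a faithful representation and large $N$, we have $\Hom(F',F''(-D))=0$ for any two associated bundles $F',F''$ on a geometric fiber. Hence framed bundles have no automorphisms, and $R$ is an algebraic space. It is also separated. Indeed, if a framed isomorphism over the generic point of a discrete valuation ring had a pole, its leading coefficient would be a nonzero homomorphism vanishing along $D$.

We take $X=T^*(R/S)$ with its tautological one-form. The tangent space of $R_s$ at the framed bundle $E$ is $W=H^1(\ad E(-D))$, and $W^*=H^0(\ad E\otimes K(D))$. By relative Serre duality, $X$ classifies framed bundles with a Higgs field having simple poles along $D$, and $\mu$ is the residue. This proves the first assertion.

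For (1), put $F=E(\sV)\otimes K^n$, with $n$ so large that $F$ is globally generated and $H^1(F)=0$. Choose $N$ so large that $H^0(F(-D))=0$ and the multiplication
\begin{equation}\label{eq:mult}
H^0(F)\otimes H^0(F^*\otimes K(D))\longrightarrow H^0(\End F\otimes K(D))
\end{equation}
is surjective. Trivialize $K$ along $D$. The inclusion $H^0(F)\subset F|_D=\sV^N$, formed for nearby framed bundles, defines an equivariant map from a neighborhood in $R$ to a Grassmannian of $\sV^N$. By ($*$), $H^0(F)$ has an $H$-stable complement. The corresponding affine cell is the linear representation $\Hom(H^0(F),H^1(F(-D)))$. Up to sign, the differential of our map is the composite
\begin{equation*}
W\longrightarrow H^1(\End F(-D))\longrightarrow\Hom(H^0(F),H^1(F(-D))).
\end{equation*}
The first arrow has the retraction induced by $\ell$. The second is the cup product. It is dual to~\eqref{eq:mult}, hence injective, and it is split by ($*$). Composing with a retraction onto $W$ gives an equivariant \'etale map $R_0\to S\times W$ on an $H$-stable neighborhood $R_0$.

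By Zariski's main theorem, $R_0$ is a quasi-affine scheme, so it is open in an affine $H$-scheme of finite type. Invariant functions separate a fixed point from any disjoint closed invariant subset. We may therefore shrink $R_0$ to be affine. The induced map $T^*(R_0/S)\to S\times(W\oplus W^*)$ is equivariant and \'etale. Translating by the invariant image of $z$ gives (1), together with an isomorphism $\bT\simeq W\oplus W^*$.

For (2), the $W$-component of the orbit map is the connecting map $\ad E|_D\to H^1(\ad E(-D))$. It is split by ($*$), with kernel $H^0(\ad E)$. On this kernel, the orbit map is $\pm[\,\cdot\,,\varphi]\colon H^0(\ad E)\to W^*$. This is split by ($*$), with kernel $\fh$. Thus $\Lie\cG=\fh\oplus\fm_1\oplus\fm_2$, where the map $\fm_1\oplus\fm_2\to W^*\oplus W$ is triangular with split injective diagonal entries. Such a map is split injective.
\end{proof}

The usual construction of a symplectic slice can now be carried out over $S$.

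\begin{prop}\label{prop:slice}
Let $V=\bH^1(\ad E\xrightarrow{\ad\varphi}\ad E\otimes K)$. There is an affine, locally closed, $H$-stable subscheme $\Sigma\subset X$ through $z$ with an equivariant \'etale map $(\Sigma,z)\to(S\times V,(s,0))$. The form $d\theta|_\Sigma$ is nondegenerate at $z$. If $\mu_\Sigma\colon\Sigma\to\fh^*$ is the moment map of $\theta|_\Sigma$, then $[\mu_\Sigma^{-1}(0)/H]\to\fM$ is representable and \'etale at $z$.
\end{prop}

\begin{proof}
Write $\Lie\cG=\fh\oplus\fm$ as $H$-modules, and choose an equivariant retraction $\pi\colon\bT\to\fm$ of the orbit map. Let $\mu_\fm$ be the $\fm^*$-component of $\mu$. We set
\begin{equation*}
X'=\{\pi\circ e=0\},\qquad\Sigma=X'\cap\{\mu_\fm=0\}.
\end{equation*}
At $z$, the map $d\mu_\fm$ is the symplectic transpose of the orbit map, so it has an equivariant section. It vanishes on $\fm z$ because $\mu(z)=0$. Hence $(\pi,d\mu_\fm)\colon\bT\to\fm\oplus\fm^*$ has an equivariant section.

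It follows that $\Sigma$ is smooth over $S$ at $z$, and that $T_z\Sigma_s$ is a direct summand of $\bT$ isomorphic to $(\fm z)^\perp/\fm z$. This quotient is symplectic. It is the space of first-order deformations of $x$, which is $V$. Composing $e$ with a projection to this summand gives the map to $S\times V$, which is \'etale after shrinking $\Sigma$.

Finally, $X'$ is smooth over $S$ at $z$ and $\bT=\fm z\oplus T_zX'_s$. So $[X'/H]\to[X/\cG]$ is representable and \'etale at $z$. Its base change to $[\mu^{-1}(0)/\cG]$ is the map in the statement.
\end{proof}

\subsection{Quadratic equations}

Darboux's theorem fails for closed two-forms in characteristic $p$. For exact forms, Moser's argument can be run order by order, with no division and no averaging. A noncommutative counterpart is Van den Bergh's normal form for sums of commutators~\cite{VdB}.

\begin{lem}\label{lem:darboux}
Let $\widehat\cO$ be the completion of $S\times V$ at $(s,0)$, with maximal ideal $\fn$. Let $\theta$ be an invariant one-form over $\widehat\cO$ with $d\theta$ nondegenerate. Write $\theta_1=\beta(v,dv)$ for the linear part of its restriction to $\{s\}\times V$. There are an equivariant formal $S$-automorphism $\Phi\equiv\id$ modulo $\fn^2$ and an invariant function $h$ such that
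\begin{equation*}
\Phi^*\theta=\theta_1+dh.
\end{equation*}
\end{lem}

\begin{proof}
The part of $\theta$ whose coefficients have degree zero in $v$ is the differential of an invariant function linear in $v$. So we may write $\theta=\theta_1+dh+\eta$, with $h$ and $\eta$ invariant and the coefficients of $\eta$ in $\fn^n$, where $n\geq2$. The form $d\theta_1$ is constant and nondegenerate. Hence $\iota_\zeta d\theta_1=-\eta$ defines an invariant vector field $\zeta$ with coefficients in $\fn^n$. For the equivariant automorphism $\Phi_n(v)=v+\zeta(v)$, Cartan's formula gives
\begin{equation*}
\Phi_n^*\theta_1=\theta_1-\eta+d(\iota_\zeta\theta_1)+\beta(\zeta,d\zeta).
\end{equation*}
Both $\beta(\zeta,d\zeta)$ and $\Phi_n^*\eta-\eta$ have coefficients in $\fn^{2n-1}\subset\fn^{n+1}$. Thus $\Phi_n^*\theta$ has the same shape as $\theta$, with $n+1$ in place of $n$. The composites of the $\Phi_n$ and the successive functions $h$ converge.
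\end{proof}

\begin{thm}\label{thm:product}
There is an invariant bilinear form $\beta$ on $V$, with $\beta-\beta^t$ nondegenerate, such that~\eqref{eq:chart} exists with $Q_H$ replaced by the zero scheme of
\begin{equation*}
\mu_\beta\colon V\longrightarrow\fh^*,\qquad\langle\mu_\beta(v),\xi\rangle=\beta(v,\xi v).
\end{equation*}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:darboux} to $\theta|_\Sigma$. The differential of an invariant function has zero moment map. Thus the $V$-component $\Psi$ of $\Phi^{-1}$ is an equivariant formal solution of
\begin{equation}\label{eq:approx}
\mu_\beta\circ\Psi=\mu_\Sigma.
\end{equation}

Put $B=k[V]^H$. The modules of covariants $P=(k[V]\otimes V)^H$ and $P'=(k[V]\otimes\fh^*)^H$ are finite graded $B$-modules. Let $A$ be the henselization of $S\times\Spec B$ at $(s,0)$. By Lemma~\ref{lem:luna}, we may assume that $\Sigma$ is the pullback of $S\times V$ along an \'etale map $\Sigma\git H\to S\times\Spec B$. Then $\mu_\Sigma$ defines an element of $P'\otimes_BA$. By the grading, $P\otimes_B\widehat A$ and $P'\otimes_B\widehat A$ are the modules of all equivariant formal maps to $V$ and to $\fh^*$.

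Choose generators $c_i$ of $P$, and write $\Psi=\sum t_ic_i$. Then $\mu_\beta\circ\Psi=\sum_{i\leq j}t_it_jc_{ij}$ for fixed $c_{ij}\in P'$. A finite presentation of $P'$ turns~\eqref{eq:approx} into a finite polynomial system over $A$ with a solution in $\widehat A$. Artin's approximation theorem~\cite[Theorem~1.10]{Art} gives a solution in $A$ that agrees with it modulo the square of the maximal ideal.

This solution is an equivariant morphism $\Psi'\colon\Sigma'\to V$, where $\Sigma'$ is the pullback of $\Sigma$ to an affine \'etale neighborhood in $\Sigma\git H$. The resulting map $\Sigma'\to S\times V$ is \'etale at the fixed point $u$ over $z$, which it sends to $(s,0)$. By~\eqref{eq:approx}, the inverse image of $S\times\mu_\beta^{-1}(0)$ is the zero scheme of $\mu_\Sigma$ in $\Sigma'$. We take for $U$ a small invariant affine neighborhood of $u$ in this scheme and apply Proposition~\ref{prop:slice}.
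\end{proof}

\section{The quadratic cone and normality}\label{sec:cone}

Over $\C$, the cones $Q_H$ occur as local models of character varieties, and their singularities are studied in~\cite{HSS}. The arguments below apply in every very good characteristic.

\begin{lem}\label{lem:cone}
There is an isomorphism of $H$-modules $V\simeq N_H\oplus N_H^*$ carrying $\mu_\beta^{-1}(0)$ to $Q_H$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be a \v Cech complex of $\ad E\to\ad E\otimes K$. Its cohomology groups are $\fh$, $V$, and $\fh^*$, and its differentials are split by ($*$). For a finite-dimensional $H$-module $T$, the functor $\Hom_H(T,-)$ therefore commutes with taking the cohomology of $\mathcal K$. On the other hand, $\Hom_H(T,\mathcal K)$ is the \v Cech complex of the Higgs vector bundle associated with the $\Gamma$-module $\Hom_H(T,\fg)$. Its Euler characteristic is $(2-2g)\dim\Hom_H(T,\fg)$. Hence
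\begin{equation*}
\dim\Hom_H(T,V)=\dim\Hom_H\bigl(T,\fg^{2g-2}\oplus\fh\oplus\fh^*\bigr).
\end{equation*}
By Auslander's theorem~\cite{Bon}, a finite-dimensional module is determined by these numbers as $T$ varies. Since $\fg\simeq\fg^*$, we get $V\simeq N_H\oplus N_H^*$.

The cone $Q_H$ is the zero scheme of $\mu_{\beta_0}$ for $\beta_0((v,v^*),(w,w^*))=\langle v^*,w\rangle$. Consider the vector space of forms $b-b^t$, with $b$ invariant and bilinear. At a nondegenerate element $\omega$, the differential of the orbit map of $\Aut_H(V)$ sends $a$ to $b-b^t$, where $b=\omega(a\,\cdot\,,\cdot)$. It is surjective. So the orbits of nondegenerate elements are open, and there is only one. We may thus assume that $b=\beta-\beta_0$ is symmetric.

It remains to show that $b(v,\xi v)=0$ for $\xi\in\fh$. Symmetry and invariance show that this quadratic form has zero polarization, which suffices if $p\neq2$. If $p=2$, the form is additive in $v$. We may then take $v$ and $\xi$ to be weight vectors, of weights $\nu$ and $\alpha$, for a maximal torus $T_H$ of $H$. A nonzero value requires $\alpha=-2\nu$. If $\alpha$ is a root, its kernel is the centralizer in $H^\circ$ of $T_H$ and the root subgroup. This kernel is smooth by Lemma~\ref{lem:smooth}, so $\alpha$ is not divisible by $2$. Hence $\alpha=\nu=0$, and then $\xi v=0$.
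\end{proof}

\begin{prop}\label{prop:normal}
The scheme $Q_H$ is a normal complete intersection of codimension $\dim H$.
\end{prop}

\begin{proof}
The algebra $\fh=\fg^\Gamma$ splits along the simple factors of $G$, and $Q_H$ is the corresponding product. We may assume that $G$ is simple. Put $N=N_H$ and $q=2\dim N-\dim H$. Every component of $Q_H$ has dimension at least $q$. The moment map is smooth at each point annihilated by no nonzero element of $\fh$. By Serre's criterion, it suffices to show that the other points of $Q_H$ form a set of dimension at most $q-2$.

Suppose that $G$ has rank at least two. For $0\neq\xi\in\fh$ with semisimple part $\xi_s$, the group $L=Z_G(\xi_s)^\circ$ is a Levi subgroup, and $\xi_s\in\Lie Z(L)$. Reductive groups have finitely many nilpotent orbits. So $\fh\setminus0$ is a finite union of constructible cones, on each of which the class of $L$ and the orbit dimensions are constant, and each of which has dimension at most $\dim H\xi+\dim Z(L)$. By smoothness of centralizers, the kernel of $\xi$ on $N$ has codimension $(g-1)\dim G\xi+\dim H\xi$. Moreover,
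\begin{equation*}
(g-1)\dim G\xi-\dim Z(L)\geq2.
\end{equation*}
This is clear for $L=G$. For a proper standard Levi subgroup, the highest root and $\dim Z(L)$ simple roots lie outside $L$, so $\dim G\xi\geq2\dim Z(L)+2$.

Consequently, $\{(v,[\xi])\in N\times\bP(\fh):\xi v=0\}$ has dimension at most $\dim N-3$. The set of $v$ whose annihilator has dimension $j\geq1$ thus has dimension at most $\dim N-2-j$. Over it, the fibers of $Q_H\to N$ have dimension $\dim N-\dim H+j$. The sum is $q-2$, as required.

If $G$ has rank one, then $p\neq2$, and $H^\circ$ is trivial, a maximal torus, or $G$. In the first case $Q_H$ is an affine space. In the second it is a quadric of rank $4g-4\geq4$. In the third, the points in question are the $2g$-tuples of proportional vectors of $\fg$. They form a set of dimension $2g+2$, while $q=6g-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The assertions about $H$ follow from Lemma~\ref{lem:smooth} and Proposition~\ref{prop:stabilizer}. Theorem~\ref{thm:product} and Lemma~\ref{lem:cone} give~\eqref{eq:chart}, and Proposition~\ref{prop:normal} describes $Q_H$. The images of the charts are open in $\fM$ and contain all polystable points. By Corollary~\ref{cor:specialize}, they contain all semistable points.
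\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Shrink $U$ so that it maps into the semistable substack, in which $x$ is closed. Lemma~\ref{lem:luna} applies to both arrows of~\eqref{eq:chart} and gives the first assertion. Every point of $M$ is the image of a polystable point, so these charts cover $M$. The ring $k[Q_H]^H$ is normal by Proposition~\ref{prop:normal}. For every $k$-algebra $A$, we have $(A\otimes k[Q_H])^H=A\otimes k[Q_H]^H$. The remaining assertions therefore hold for $S\times(Q_H\git H)$, and they are \'etale local on $M$.
\end{proof}

\section{Failure of the product structure}\label{sec:failure}

We now assume the hypotheses of Theorem~\ref{thm:C}. Let $\Omega$ be an algebraic closure of the fraction field of $\widehat\cO_{S,s}$. The curve $C_\Omega$ is ordinary.

\begin{lem}\label{lem:generic}
Suppose that $\fM\to S$ is locally trivial at a point $x$ over $s$. Then $x$ extends to a family over $\widehat\cO_{S,s}$ whose geometric generic member $x'$ has the following property. The pointed $\Omega$-stacks $(\fM_s\otimes_k\Omega,x)$ and $(\fM\times_S\Spec\Omega,x')$ are joined by a chain of pointed representable \'etale morphisms. In particular, $\Aut(x)^\circ_\Omega\simeq\Aut(x')^\circ$.
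\end{lem}

\begin{proof}
Choose a point of $\mathfrak U$ over $x$, with image $(s,y)$ in $S\times\mathfrak F$. The constant section $y$ over $\widehat\cO_{S,s}$ lifts to $\mathfrak U$ through this point, and its image in $\fM$ is the required family. Both pointed stacks are joined to $(\mathfrak F_\Omega,y)$. A representable \'etale morphism induces open immersions of stabilizers.
\end{proof}

Let $y$ be a point of a stack over $\Omega$, let $T\subset\Aut(y)$ be a torus, and let $\Pi$ be a set of its characters. On local Artin $\Omega$-algebras, let $\Def^T(y)$ be the functor of isomorphism classes of deformations of $y$ together with its $T$-action. Let $\Def^T_\Pi(y)$ be the subfunctor of those deformations to which all infinitesimal automorphisms of $y$ with weight in $\Pi$ lift. Pointed representable \'etale morphisms preserve both functors.

\begin{lem}\label{lem:prank}
Let $y=(E,\varphi)$ be a Higgs bundle on a curve of $p$-rank $f$ over $\Omega$. Suppose that evaluation $\Aut(y)^\circ\to\Aut(E_c)$ is an isomorphism for every $c$. Let $T$ be a maximal torus of $\Aut(y)^\circ$, and let $\Pi$ be a set of roots such that $\Lambda=X^*(T)/\Z\Pi$ is finite, with $p$-part of order $p^a$. Then $\Def^T_\Pi(y)$ is pro-represented by a local ring of multiplicity $p^{a(2g-f)}$.
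\end{lem}

\begin{proof}
Homomorphisms from a torus are rigid, and a maximal torus is its own centralizer. So the action of $T$ reduces $y$ to a $T$-Higgs bundle, and equivariant deformations of $y$ are deformations of this reduction. Let $J$ be the Jacobian, and let $\widehat P$ be the formal group of $J\times H^0(K)$. We obtain $\Def^T(y)=\Hom(X^*(T),\widehat P)$.

For a root $\alpha$, the weight-$\alpha$ part of $(\ad E,\ad\varphi)$ is the Higgs line bundle associated with $\alpha$. By hypothesis, it is trivialized by an infinitesimal automorphism. This section lifts exactly when the induced deformation of the Higgs line bundle is trivial. Hence
\begin{equation*}
\Def^T_\Pi(y)=\Hom(\Lambda,\widehat J)\times\Hom(\Lambda,\widehat{\mathbb G}_a^{\,g}).
\end{equation*}
The second factor is formally smooth. The first is finite of length $p^{a(2g-f)}$, because $\widehat J$ has height $2g-f$.
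\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $p$ is bad or that the center of $G$ is not smooth. Then there is a set $\Pi$ of roots for which $\Lambda$ is finite of order divisible by $p$. If the center is not smooth, we take all roots. If $p$ is bad, we take the simple roots and replace one whose coefficient in the highest root is $p$ by the highest root.

Let $x$ be the trivial bundle on $C_s$ with zero Higgs field. It is semistable, with automorphism group $G$. Suppose that $\fM\to S$ is locally trivial at $x$, and let $x'=(E',\varphi')$ be given by Lemma~\ref{lem:generic}. By semicontinuity and properness of the curve, $H^0(\ad E'(-c))=0$ for every $c$. Since $\Aut(x')^\circ\simeq G_\Omega$, each evaluation map is an \'etale isogeny between isomorphic semisimple groups, hence an isomorphism. Lemma~\ref{lem:prank} therefore applies to both $x$ and $x'$, with the same $a\geq1$. The two multiplicities must agree. This is impossible, because $C_\Omega$ has $p$-rank $g$ and $C_s$ does not.

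In the remaining case, $G$ has type $A_{r-1}$ with $p\mid r$, and $G\to\PGL_r$ is \'etale. For a stable vector bundle $\mathcal E$ of rank $r$, the group scheme $\Aut(\bP\mathcal E)$ is the stabilizer of $\mathcal E$ under tensoring by the Jacobian. It is a subgroup scheme of $J[r]$. The automorphism group of a $G$-bundle lifting $\bP\mathcal E$ has the same identity component.

Let $F\colon C'\to C_s$ be the relative Frobenius morphism with target $C_s$. Choose a stable bundle $\mathcal W$ of rank $r/p$ on $C'$ such that $\mathcal E=F_*\mathcal W$ has degree zero. By Sun's theorem~\cite{Sun}, the Frobenius direct image of a stable bundle on a curve of genus at least two is stable. After a twist, $\mathcal E$ has trivial determinant. With zero Higgs field, it defines a semistable point $x$ of $\fM$. By the projection formula, $\Aut(\bP\mathcal E)$ contains the kernel of $F^*$ on the Jacobian. This is the kernel of the Verschiebung. It is unipotent, and it is not \'etale because $C_s$ is not ordinary. So $\Aut(x)^\circ$ is not of multiplicative type.

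Suppose that $\fM\to S$ is locally trivial at $x$. By openness of stability, the projective bundle underlying $x'$ comes from a stable vector bundle. Thus $\Aut(x')^\circ$ embeds in the identity component of the $r$-torsion of the Jacobian of $C_\Omega$. This component is of multiplicative type because $C_\Omega$ is ordinary, which contradicts Lemma~\ref{lem:generic}.
\end{proof}

\end{document}
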